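\documentclass[a4paper,11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\pcsp}{PCSP}
\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PEqn}{PEqn}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\bC}{\bm{C}}
\newcommand{\F}{\bm{F}}
\newcommand{\X}{\bm{X}}
\newcommand{\aA}{\mathsf{A}}
\newcommand{\aB}{\mathsf{B}}
\newcommand{\aD}{\mathsf{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BA}{\textup{BLP+AIP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
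\newtheorem{example}{Example}

\begin{document}

\title{Solving promise equations and promise CSPs\\ with few polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for all finite promise constraint satisfaction problems that have $n^{o(n)}$ polymorphisms of arity $n$: each of them is solved by \BA{} or is NP-hard. This extends the known dichotomies for promise equations over monoids, over magmas with identity, and over algebras in congruence modular varieties. As a new case, we classify promise equations with arbitrary additional relations over all finite Taylor algebras, which include the inverse semigroups.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) asks for values of variables that meet a list of local requirements. If the requirements come from a fixed finite template, then the problem is either solvable in polynomial time or NP-hard, by the theorem of Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}. Systems of equations were among the cases understood before that theorem, first over groups~\cite{GR02}, then over monoids~\cite{KTT07}, and then over Taylor algebras~\cite{LZad06,Zad11}.

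In a \emph{promise} CSP (PCSP) the instance is known to be satisfiable in one structure, and a solution is sought in a second, more permissive one~\cite{BG21,BBKO21}. The complexity of a PCSP is determined by its polymorphisms~\cite{BBKO21}. No classification of all PCSPs is known, and the existing dichotomies mostly concern templates of a prescribed shape.

Promise equations are one such family. Larrauri and \v{Z}ivn\'y~\cite{LZ24} classified them over finite monoids, and showed that every PCSP is equivalent to a promise equation problem over semigroups. Their dichotomy has been extended twice. Larrauri, Mottet, and \v{Z}ivn\'y~\cite{LMZ25} allowed additional relations and a finitely generated monoid on the promise side. Jamesson~\cite{Jam26} treated finite algebras that have a binary polynomial with an identity element, and deduced a dichotomy for finite algebras in congruence modular varieties. All three results rest on an identity element, which splits a polymorphism into a product of unary maps. One consequence of this splitting is that there are only exponentially many polymorphisms of each arity. We show that this bound alone forces a dichotomy, with no algebraic structure on the template.

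\paragraph*{Contributions}
Section~\ref{sec:results} contains the formal statements.

Our main result classifies every finite PCSP template with $n^{o(n)}$ polymorphisms of arity $n$. If it has cyclic polymorphisms of infinitely many prime arities, then the problem is solved by the \BA{} algorithm~\cite{BGWZ20}, it is finitely tractable, and its search version is solvable in polynomial time. In all other cases the problem is NP-hard. The statement becomes false if $2^{O(n^2)}$ polymorphisms are allowed. We do not settle the range in between.

The proof has two parts. In Section~\ref{sec:blocks} we prove the dichotomy when the coordinates of each polymorphism fall into a bounded number of blocks of interchangeable coordinates. We show that the minors of such a polymorphism are controlled by weights in a finite commutative monoid, and we obtain hardness by following these weights along a chain of minors. In Section~\ref{sec:counting} we show that an unbounded number of blocks forces factorially many polymorphisms.

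In Section~\ref{sec:equations} we return to equations. We give one explicit tractability criterion for all finite algebras that have a Taylor polynomial or a binary polynomial with an identity element, with arbitrary additional relations. This class contains the finite algebras treated in~\cite{LZ24,LMZ25,Jam26}. It also contains all semilattices and inverse semigroups, which in general belong to none of the earlier classes. Section~\ref{sec:infinite} extends the criterion to finitely generated promises, so that the dichotomy of~\cite{LMZ25} is covered in full.

\paragraph*{Related work}
The description of polymorphisms by tuples over a monoid comes from the monoidal minions of~\cite{LZ24}. The difference is that we have to construct the monoid, and that one polymorphism may have many such descriptions. For this reason we use the hardness condition of Brandts, Wrochna, and \v{Z}ivn\'y~\cite{BWZ21}, which concerns chains of minors. Our periodicity lemma is similar in spirit to Szegedy's description of functions of bounded symmetric communication complexity by commutative monoids~\cite{Sze93}.

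The jump from exponential to factorial growth has a well-known analogue for hereditary graph classes~\cite{BBW00}. Our proof of it uses Bochert's argument on permutation groups~\cite{Boc89}. A lower jump, from polynomial to exponential growth of minions, appears in~\cite{Juh25}. That Taylor algebras have few polymorphisms is a consequence of a theorem of Barto and Mottet~\cite{BM23}.

In other directions, Nakajima and \v{Z}ivn\'y~\cite{NZ24} obtained a dichotomy for a class of symmetric functional templates, and Butti, Larrauri, and \v{Z}ivn\'y~\cite{BLZ25} studied the approximability of promise equations over groups. Jamesson~\cite{Jam26} also gave an algorithm that recognises the tractable congruence modular cases. We do not study that recognition problem.

\section{Preliminaries}\label{sec:prelims}

Let $[n]=\{1,\dots,n\}$. Signatures are finite, and so are algebras and structures unless we say otherwise. A map $f:A^n\to B$ is \emph{symmetric} if it is invariant under all permutations of its arguments, and \emph{cyclic} if it is invariant under cyclic shifts. An operation $t:A^n\to A$ is \emph{idempotent} if $t(a,\dots,a)=a$ for all $a$.

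\paragraph*{Algebraic structures}
An \emph{algebra} $\aA$ is a non-empty set $A$ with a list of basic operations. Their compositions are the \emph{term operations}, and $\aA$ is \emph{idempotent} if all of these are. Let $\aA^*$ be $\aA$ with a constant added for each element. The term operations of $\aA^*$ are the \emph{polynomials} of $\aA$.

An algebra is \emph{Taylor} if its idempotent term operations satisfy some set of identities that projections on a two-element set cannot satisfy. Algebras in congruence modular varieties are Taylor~\cite{HM88}. We say that $\aA$ \emph{has a Taylor polynomial} if $\aA^*$ is Taylor. This holds whenever $\aA$ is Taylor.

\begin{theorem}[\cite{BK12}]\label{thm:cyclic}
The following are equivalent for a finite algebra $\aA$: it is Taylor; it has an idempotent cyclic term operation of some arity at least $2$; it has one of every prime arity greater than $|A|$.
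\end{theorem}

A congruence $\alpha$ is \emph{strongly abelian} if, for every term operation $t$, the equality $t(x_1,\dots,x_n)=t(y_1,\dots,y_n)$ implies $t(x_1,z_2,\dots,z_n)=t(y_1,z_2,\dots,z_n)$ whenever $(x_i,y_i)\in\alpha$ for $i\geq1$ and $(y_i,z_i)\in\alpha$ for $i\geq 2$. It is \emph{non-trivial} if it is not the equality relation.

\begin{theorem}[\cite{BM23}]\label{thm:bm}
Let $\aD$ be a finite algebra none of whose subalgebras has a non-trivial strongly abelian congruence. Then the number of homomorphisms from a finite algebra $\mathsf X$ to $\aD$ is bounded by a polynomial in $|X|$.
\end{theorem}

A semigroup is \emph{inverse} if for each $x$ there is a unique $x^{-1}$ with $xx^{-1}x=x$ and $x^{-1}xx^{-1}=x^{-1}$. We use the following standard facts~\cite[Chapters 4 and 5]{How95}. The idempotents of an inverse semigroup commute, and are ordered by setting $d\leq d'$ if $dd'=d$. Homomorphisms between inverse semigroups preserve inversion. If $xx^{-1}=x^{-1}x$ for all $x$, then the semigroup is a union of groups and its idempotents are central.

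\paragraph*{Relational structures}
A homomorphism $\A\to\B$ between relational structures of the same signature is a map $A\to B$ that sends each relation $R^{\A}$ into $R^{\B}$. When one exists, $(\A,\B)$ is a \emph{template}. An $n$-ary \emph{polymorphism} of the template is a homomorphism from the power $\A^n$ to $\B$. The polymorphisms form the set $\pol(\A,\B)$.

\paragraph*{Minions}
It is convenient to index coordinates by arbitrary finite sets. A \emph{minion} $\M$ consists of a set $\M(N)$ for each non-empty finite set $N$, and a map $f\mapsto f^{(\pi)}$ from $\M(N)$ to $\M(N')$ for each $\pi:N\to N'$, such that $f^{(\id)}=f$ and $(f^{(\pi)})^{(\tau)}=f^{(\tau\circ\pi)}$. We call $f^{(\pi)}$ a \emph{minor} of $f$, and write $\M(n)$ for $\M([n])$. Minion homomorphisms are maps that commute with taking minors. Two minions are \emph{homomorphically equivalent} if each has a homomorphism to the other.

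In a \emph{minion of functions} from $A$ to $B$, such as $\pol(\A,\B)$, the elements of $\M(N)$ are maps $A^N\to B$, and $f^{(\pi)}(x)=f(x\circ\pi)$. In particular $f(x)=f^{(x)}(\id_A)$ for $x:N\to A$.

Two coordinates $i,j$ of $f\in\M(N)$ are \emph{twins} if $i=j$ or the transposition $(i\,j)$ fixes $f$. This is an equivalence relation, and we call its classes the \emph{blocks} of $f$. Every permutation that preserves each block fixes $f$. The \emph{width} of $f$ is the size of its smallest block. An element of arity $2m+1$ is \emph{$2$-block-symmetric} if its coordinates split into a set of $m+1$ mutual twins and a set of $m$ mutual twins.

\paragraph*{Constraint satisfaction}
The problem $\pcsp(\A,\B)$ is to distinguish structures $\X$ with $\X\to\A$ from those with $\X\not\to\B$. Its \emph{search version} is to find a homomorphism $\X\to\B$ when $\X\to\A$. We write $\csp(\A)$ for $\pcsp(\A,\A)$. The problem is \emph{finitely tractable} if $\A\to\bC\to\B$ for a finite $\bC$ with $\csp(\bC)$ solvable in polynomial time.

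We use three known results. The second describes the power of \BA{}, a polynomial-time algorithm that combines a linear and an affine integer relaxation.

\begin{theorem}[\cite{BBKO21}]\label{thm:reduction}
A minion homomorphism $\pol(\A_1,\B_1)\to\pol(\A_2,\B_2)$ between finite templates gives a polynomial-time reduction from $\pcsp(\A_2,\B_2)$ to $\pcsp(\A_1,\B_1)$.
\end{theorem}

\begin{theorem}[\cite{BGWZ20}]\label{thm:blpaip}
\BA{} solves $\pcsp(\A,\B)$ exactly when there are $2$-block-symmetric polymorphisms of $(\A,\B)$ in every odd arity.
\end{theorem}

A \emph{chain} of length $r$ is a sequence $f_0,\dots,f_r$ together with maps $\pi_{i,i+1}$ such that $f_{i+1}=f_i^{(\pi_{i,i+1})}$. We write $\pi_{i,j}$ for the composite map from the coordinates of $f_i$ to those of $f_j$, with $\pi_{i,i}=\id$.

\begin{theorem}[\cite{BWZ21}, see also~\cite{BK22}]\label{thm:chain}
Suppose that there are integers $d,r$, and a set $\I(f)$ of at most $d$ coordinates for each $f\in\pol(\A,\B)$, such that every chain of length $r$ has indices $i<j$ with $\pi_{i,j}(\I(f_i))\cap\I(f_j)\neq\emptyset$. Then $\pcsp(\A,\B)$ is NP-hard.
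\end{theorem}

\section{Overview of Results}\label{sec:results}

\paragraph*{Templates with few polymorphisms}
We say that a template has \emph{few polymorphisms} if the number of its $n$-ary polymorphisms is at most $n^{o(n)}$. The tractable templates of this kind are described by the following structures.

\begin{definition}\label{def:free}
Let $p\geq1$ and let $X$ be a finite set. Then $F_p(X)$ is the set of pairs $(Y,\lambda)$, where $\emptyset\neq Y\subseteq X$ and $\lambda:X\to\ZZ_p$ vanishes outside $Y$ and has sum $1$. For $h:X\to X'$ let $h_*(Y,\lambda)=(h(Y),\lambda')$, where $\lambda'(z')=\sum_{h(z)=z'}\lambda(z)$.

Given a structure $\A$, the structure $\F_p(\A)$ has universe $F_p(A)$. It interprets an $r$-ary symbol $R$ as
\[
\{((\mathrm{pr}_1)_*c,\dots,(\mathrm{pr}_r)_*c)\mid c\in F_p(R^{\A})\},
\]
where $\mathrm{pr}_i:R^{\A}\to A$ is the $i$-th projection.
\end{definition}

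In the terminology of~\cite{BBKO21,LZ24}, this is the free structure of the monoidal minion given by the element $1$ of $\ZZ_p$ with a new identity adjoined.

\begin{theorem}[Main]\label{thm:main}
Let $(\A,\B)$ be a template with few polymorphisms. The following are equivalent:
\begin{enumerate}
\item[(1)] $\pcsp(\A,\B)$ is solved by \BA;
\item[(2)] $\F_p(\A)\to\B$ for some $p\geq1$;
\item[(3)] $(\A,\B)$ has cyclic polymorphisms of infinitely many prime arities.
\end{enumerate}
If these conditions hold, then $\pcsp(\A,\B)$ is finitely tractable and its search version is solvable in polynomial time. If they fail, then $\pcsp(\A,\B)$ is NP-hard.
\end{theorem}

\paragraph*{Promise equations over algebras}
We model equations by the graphs of the basic operations. Longer equations reduce to these by introducing a variable for each subterm.

\begin{definition}
Let $\aA,\aB$ be algebras of the same signature. A template $(\A,\B)$ on their universes is an \emph{equation template over $(\aA,\aB)$} if it contains, for each operation symbol, a relation interpreted as the graph of that operation in $\aA$ and in $\aB$. Its other relations are arbitrary and are called \emph{additional}.
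\end{definition}

The $n$-ary polymorphisms are then the homomorphisms $\aA^n\to\aB$ that preserve the additional relations. The problem $\PEqn(S_1,S_2,\varphi)$ of~\cite{LZ24} is the following special case. The algebras are semigroups or monoids, $\varphi$ is a homomorphism from a subalgebra of $S_1$ to $S_2$, and the additional relations are the pairs of singletons $\{a\},\{\varphi(a)\}$.

A homomorphism is determined by its values on generators, and $|A^n|$ is exponential in $n$. Theorems~\ref{thm:bm} and~\ref{thm:main} therefore give the following at once.

\begin{corollary}
The conclusions of Theorem~\ref{thm:main} hold for every equation template over $(\aA,\aB)$ if $\aA^n$ is generated by $o(n\log n)$ elements, or if no subalgebra of $\aB$ has a non-trivial strongly abelian congruence.
\end{corollary}

For two large classes the criterion can be read off the image of a single homomorphism. Following Eckmann~\cite{Eck54}, a \emph{mean} on an algebra $\aD$ is a symmetric idempotent homomorphism $t:\aD^q\to\aD$ with $q\geq2$. A \emph{witness} for an equation template is a homomorphism $\psi:\A\to\B$ together with a mean $t$ on the algebra $\im(\psi)$, such that for each additional relation $R$ the closure of $\psi(R^{\A})$ under $t$ is contained in $R^{\B}$.

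\begin{theorem}\label{thm:equations}
Let $(\A,\B)$ be an equation template over $(\aA,\aB)$. Suppose that
\begin{enumerate}
\item[(a)] $\aA$ has a Taylor polynomial, or
\item[(b)] $\aA$ has a binary polynomial $\cdot$ and an element $e$ with $x\cdot e=e\cdot x=x$ for all $x$.
\end{enumerate}
Then $(\A,\B)$ has few polymorphisms, and \BA{} solves $\pcsp(\A,\B)$ if and only if there is a witness. If there is none, then $\pcsp(\A,\B)$ is NP-hard.

If a witness exists, then there is one whose mean is induced by a polynomial of $\aA$. This polynomial can be taken to be a term operation when $\aA$ is Taylor, and a product $(\cdots(x_1\cdot x_2)\cdots)\cdot x_q$ in case~(b).
\end{theorem}

The dichotomy in case~(b) was known for equations~\cite{Jam26}, and for monoids with additional relations~\cite{LMZ25}. Case~(a) was known for equations over algebras in congruence modular varieties~\cite{Jam26}.

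On a monoid, $x_1\cdots x_q$ is a mean precisely when the monoid is commutative and satisfies $x^q=x$. Singletons are closed under every mean. So for $\PEqn(M_1,M_2,\varphi)$ the theorem asks for an extension of $\varphi$ whose image is a commutative union of groups, which is the main theorem of~\cite{LZ24}. The same criterion turns out to hold for inverse semigroups, where there need not be an identity element.

\begin{corollary}\label{cor:inverse}
Let $S_1,S_2$ be finite inverse semigroups. Then \BA{} solves $\PEqn(S_1,S_2,\varphi)$ if and only if $\varphi$ extends to a homomorphism $S_1\to S_2$ with commutative image. Otherwise the problem is NP-hard.
\end{corollary}

\begin{example}
The Brandt semigroup on $([2]\times[2])\cup\{0\}$ has $(i,j)(j,l)=(i,l)$, and all other products are $0$. It is inverse, and it lies outside the earlier classes even if inversion is a basic operation. It contains a two-element semilattice, so its variety is not congruence modular. It also fails~(b). Indeed, $x\cdot e$ would be a word in which $x$ or $x^{-1}$ is adjacent to a constant, and such a word vanishes at some $x\neq0$.
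\end{example}

\paragraph*{Infinite promises}
The criterion also applies to some infinite algebras on the promise side. Case~(b$'$) below includes the finitely generated monoids of~\cite{LMZ25}.

\begin{theorem}\label{thm:infinite}
Let $(\A,\B)$ be an equation template over $(\aA,\aB)$, where $\aA$ is finitely generated and $\aB$ is finite. Suppose that
\begin{enumerate}
\item[(a$'$)] $\aA$ is idempotent and Taylor, or
\item[(b$'$)] $\aA$ has a binary term operation with an identity element $e$, and $\{e\}$ is a subalgebra.
\end{enumerate}
Then $\pcsp(\A,\B)$ is solvable in polynomial time if there is a witness, and is NP-hard otherwise.
\end{theorem}

\paragraph*{Minions with boundedly many blocks}
Theorem~\ref{thm:main} is an immediate consequence of the next two results. The first one includes the dichotomy for monoidal minions in~\cite{LZ24}, because equal entries of a tuple in such a minion are twins.

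\begin{theorem}\label{thm:blocks}
Let $\M$ be a minion whose elements have at most $k$ blocks each. The conclusions of Theorem~\ref{thm:main} hold for every template $(\A,\B)$ with $\pol(\A,\B)$ homomorphically equivalent to $\M$. In condition~(2) one can take $p=k!$.
\end{theorem}

\begin{theorem}\label{thm:gap}
Let $\M$ be a minion of functions between finite sets $A$ and $B$. If the number of blocks of its elements is bounded, then $|\M(n)|=2^{O(n)}$. Otherwise $|\M(n)|\geq\lceil n/(2|A|+2)\rceil!$ for infinitely many $n$.
\end{theorem}

\begin{remark}
The hypotheses cannot be relaxed very far. First, there is a tractable CSP with $2^{O(n^2)}$ polymorphisms of arity $n$ that satisfies~(3) but not~(1); see Appendix~\ref{app:dihedral}. Second, let $\aA$ be idempotent and not Taylor. Then its operation symbols can be interpreted as projections, on any set, so that all identities of $\aA$ hold. Adding graphs of projections to a template does not change its polymorphisms. Hence a classification of equation templates over the variety of $\aA$ would be a classification of all PCSPs.
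\end{remark}

\section{Minions with Boundedly Many Blocks: Proof of Theorem~\ref{thm:blocks}}\label{sec:blocks}

Throughout this section every element of $\M$ has at most $k$ blocks. Put
\[
T=1+2+\dots+(k+1),\qquad p=k!.
\]
For non-negative integers write $u\approx v$ if $u=v$, or if $u,v\geq T$ and $p$ divides $u-v$. This is a congruence of $(\ZZ_{\geq0},+)$ with finitely many classes. Let $S$ be the finite commutative monoid $(\ZZ_{\geq0}/{\approx})^k$, and let $s=|S|$.

Given $f\in\M(N)$, list its blocks as $C_1,\dots,C_k$, padding the list with empty sets. The \emph{weight} of $U\subseteq N$ is
\[
w(U)=(|U\cap C_1|,\dots,|U\cap C_k|)\in S.
\]
Weights add over disjoint unions.

\begin{lemma}[Periodicity]\label{lem:period}
If $x,y:N\to X$ satisfy $w(x^{-1}(z))=w(y^{-1}(z))$ for all $z\in X$, then $f^{(x)}=f^{(y)}$.
\end{lemma}

\begin{proof}
Permutations within blocks fix $f$. So $f^{(x)}$ depends only on the \emph{counts} $|x^{-1}(z)\cap C_j|$. We first show that certain changes of the counts have no effect.

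Let $C$ be a block with $|C|\geq T$. Choose disjoint sets $U_1,\dots,U_{k+1}\subseteq C$ with $|U_i|=i$. Let $g$ be the minor of $f$ that collapses each $U_i$ to one coordinate and leaves the rest alone. Since $g$ has at most $k$ blocks, the coordinates coming from some $U_i$ and $U_j$ with $i<j$ are twins. Put $d=j-i$, and note that $d$ divides $p$.

Suppose that $x$ takes each of two distinct values $a,b$ at least $T$ times on $C$. After permuting $C$ we may assume that $x$ equals $b$ on $U_i$ and equals $a$ on all the other sets $U_l$. Then $f^{(x)}$ is a minor of $g$, and it is unchanged if we swap the values on $U_i$ and $U_j$. The swap lowers the count of $a$ in $C$ by $d$ and raises the count of $b$ by $d$. Repeating it $p/d$ times gives the following.
\begin{quote}
If $x$ takes the value $a$ at least $T+p$ times on $C$, and the value $b\neq a$ at least $T$ times, then changing $p$ of these $a$'s into $b$'s does not change $f^{(x)}$.
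\end{quote}

Now let $x,y$ be as in the statement, and suppose that their counts differ on a block $C$. Then on $C$ the map $x$ takes some value $a$ more often than $y$ does, and some value $b$ less often. Counts that are different but related by $\approx$ are at least $T$ and differ by a multiple of $p$. So the change above is available. It preserves the weights and decreases the $\ell_1$-distance between the counts of $x$ and $y$. The lemma follows by induction on this distance.
\end{proof}

Fix minion homomorphisms $\zeta:\pol(\A,\B)\to\M$ and $\xi:\M\to\pol(\A,\B)$. We add a fourth condition to those in Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(4)] $\M$ has elements of arbitrarily large width.
\end{enumerate}
We show that the four conditions are equivalent and imply tractability, and then that the failure of~(4) implies NP-hardness.

\medskip
\noindent\textbf{Tractability}\quad
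\emph{(1) implies (4).} The image under $\zeta$ of a $2$-block-symmetric polymorphism of arity $2m+1$ has width at least $m$. So the implication follows from Theorem~\ref{thm:blpaip}.

\emph{(3) implies (4).} Let $f\in\M(\ZZ_q)$ be the image under $\zeta$ of a cyclic polymorphism of prime arity $q>k$. Some two distinct coordinates $i,j$ of $f$ are twins. By cyclicity so are $i+l$ and $j+l$ for every $l$. As $j-i$ generates $\ZZ_q$, all coordinates are twins, and $f$ has width $q$.

\emph{(4) implies (2), with $p=k!$.} Let $m$ be an upper bound on $|A|$ and on the number of tuples in each relation of $\A$. Take $f\in\M(N)$ of width at least $m(T+p)$. Say that $x:N\to X$ \emph{realises} $(Y,\lambda)\in F_p(X)$ if $x(N)\subseteq Y$ and, for each block $C$ of $f$ and each $z\in Y$,
\[
|x^{-1}(z)\cap C|\geq T\qquad\text{and}\qquad|x^{-1}(z)\cap C|\equiv|C|\,\lambda(z)\pmod p.
\]
If $|X|\leq m$, then every element of $F_p(X)$ has a realisation. Indeed, for each block $C$ choose counts in $\{T,\dots,T+p-1\}$ with the required residues. Their sum is at most $|C|$ and is congruent to $|C|$ modulo $p$, so we can add the shortfall to one of them. It is also immediate that if $x$ realises $c$, then $h\circ x$ realises $h_*c$ for any map $h$ on $X$.

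Define $\gamma:F_p(A)\to B$ by $\gamma(c)=\xi(f)(x)$, where $x$ realises $c$. Two realisations $x,y$ of $c$ satisfy $f^{(x)}=f^{(y)}$ by Lemma~\ref{lem:period}. Since $\xi(f)(x)=\xi(f^{(x)})(\id_A)$, the map $\gamma$ is well defined.

Consider a tuple of $R^{\F_p(\A)}$, given by some $c\in F_p(R^{\A})$. A realisation $x:N\to R^{\A}$ of $c$ is a matrix with columns in $R^{\A}$, and its $i$-th row realises $(\mathrm{pr}_i)_*c$. Applying the polymorphism $\xi(f)$ to the rows shows that $\gamma$ sends the tuple into $R^{\B}$. So $\gamma$ is a homomorphism.

\emph{(2) implies (1), (3), and the algorithmic claims.} In this step $p$ is arbitrary. The map $a\mapsto(\{a\},\mathbf 1_a)$, where $\mathbf 1_a$ is the indicator of $a$, is a homomorphism $\A\to\F_p(\A)$. For $\alpha_1,\dots,\alpha_n\in\ZZ_p$ with sum $1$, consider the operation
\begin{equation}\label{eq:combination}
\big((Y_1,\lambda_1),\dots,(Y_n,\lambda_n)\big)\mapsto\Big(\bigcup_i Y_i,\ \sum_i\alpha_i\lambda_i\Big).
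\end{equation}
It commutes with every map $h_*$, so it is a polymorphism of $\F_p(\A)$, and it is idempotent. With $l+1$ coefficients $1$ and $l$ coefficients $-1$ it is $2$-block-symmetric. With $n$ coprime to $p$ and all coefficients $n^{-1}$ it is symmetric. Composing with $\A\to\F_p(\A)\to\B$ gives~(1) and~(3).

By idempotence, these operations remain polymorphisms when all singleton relations are added to $\F_p(\A)$. So \BA{} solves the CSP of the expanded structure, and $\pcsp(\A,\B)$ is finitely tractable. Given $\X$ with $\X\to\A$, we can then find a homomorphism $\X\to\F_p(\A)$ by fixing the variables one at a time. Composing it with $\F_p(\A)\to\B$ solves the search version.

\medskip
\noindent\textbf{NP-hardness}\quad
Suppose that every element of $\M$ has width less than $L$. Put $K=2Ls^2$, and for $f\in\M$ let
\[
\I(f)=\text{the union of the blocks of $f$ of size less than $K$}.
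\]
Thus $|\I(f)|<kK$. We show that $\I$ satisfies the condition on chains in Theorem~\ref{thm:chain}. Then so does $\I\circ\zeta$ on $\pol(\A,\B)$, and hardness follows.

Fix $f_0\in\M$, with its weight function $w$. Each minor $g=f_0^{(\pi)}$ considered below comes with a specified map $\pi$, and a coordinate $u$ of $g$ is given the weight $w(\pi^{-1}(u))$. In a further minor, the weight of a coordinate is the sum of the weights of its preimages. By Lemma~\ref{lem:period}, applied to $\pi$ and $(u\,v)\circ\pi$, \emph{coordinates $u,v$ of equal weight are twins}.

An element of $S$ is \emph{$\theta$-frequent} in $g$ if it is the weight of at least $\theta$ coordinates. Let $H(g,\theta)$ be the submonoid of $S$ generated by the $\theta$-frequent weights. Let $E(g,\theta)$ be the set of coordinates whose weight is not $\theta$-frequent. Note that $|E(g,\theta)|<s\theta$.

\begin{observation}\label{obs:frequent}
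Let $g'=g^{(\tau)}$. Every coordinate of $g'$ outside $\tau(E(g,\theta))$ has its weight in $H(g,\theta)$. Moreover, $H(g',s\theta)\subseteq H(g,\theta)$.
\end{observation}

\begin{proof}
All preimages of such a coordinate have $\theta$-frequent weights, which proves the first claim. Among any $s\theta$ coordinates of $g'$, at least one lies outside $\tau(E(g,\theta))$, which proves the second.
\end{proof}

The next lemma shows that the frequent weights cannot account for all the small blocks. If they did, we could manufacture twins for every coordinate.

\begin{lemma}\label{lem:absorb}
For every minor $g$ of $f_0$, some coordinate in $\I(g)$ has its weight outside $H(g,K)$.
\end{lemma}

\begin{proof}
Suppose not, and let $H=H(g,K)$. Each $h\in H$ is a sum of fewer than $s$ weights that are $K$-frequent, because the partial sums of a shortest such expression are distinct. For $h=0$ the sum is empty. Hence we can choose pairwise disjoint sets $U_{h,l}$ of coordinates of $g$, for $h\in H$ and $l\in[L]$, such that $U_{h,l}$ has size less than $s$ and total weight $h$. This uses fewer than $Ls^2\leq K$ coordinates in total, so the supply of each $K$-frequent weight does not run out.

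Let $g'$ be the minor of $g$ that sends each $U_{h,l}$ to a new coordinate $(h,l)$ and leaves the remaining coordinates untouched. The coordinate $(h,l)$ has weight $h$, also when $U_{h,l}$ is empty. So every coordinate of $g'$ with weight in $H$ lies in a block of size at least $L$.

Any other coordinate $u$ of $g'$ is untouched, and by assumption $u\notin\I(g)$. Its block in $g$ therefore contains at least $K-Ls^2\geq L$ untouched coordinates. Untouched twins remain twins in $g'$. Thus $g'$ has width at least $L$, a contradiction.
\end{proof}

For $0\leq\ell\leq s$ let $\theta_\ell=s^\ell K$ and $r_\ell=\theta_1+\dots+\theta_\ell$, so that $r_0=0$. Put $r=r_s$. Suppose for a contradiction that some chain $f_0,\dots,f_r$ satisfies
\begin{equation}\label{eq:bad}
\pi_{i,j}(\I(f_i))\cap\I(f_j)=\emptyset\qquad\text{for all }i<j.
\end{equation}
Give the coordinates of each $f_j$ their weights with respect to $f_0$ and $\pi_{0,j}$, and let $H_\ell=H(f_{r_\ell},\theta_\ell)$. By Observation~\ref{obs:frequent},
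\[
S\supseteq H_0\supseteq H_1\supseteq\dots\supseteq H_s\ni 0 .
\]
As $|S|=s$, we have $H_\ell=H_{\ell+1}$ for some $\ell<s$. Let $i=r_\ell$ and $E=E(f_i,\theta_\ell)$, so that $|E|<\theta_{\ell+1}$.

By~\eqref{eq:bad}, for each $u\in E$ there is at most one index $j\geq i$ with $\pi_{i,j}(u)\in\I(f_j)$. There are more than $|E|$ indices $j$ with $r_\ell\leq j\leq r_{\ell+1}$. For one of them, therefore, $\I(f_j)$ is disjoint from $\pi_{i,j}(E)$. By the first part of Observation~\ref{obs:frequent}, every coordinate in $\I(f_j)$ has its weight in $H_\ell$. By the second part,
\[
H_\ell=H_{\ell+1}=H(f_{r_{\ell+1}},s\theta_\ell)\subseteq H(f_j,\theta_\ell)\subseteq H(f_j,K).
\]
This contradicts Lemma~\ref{lem:absorb} for $g=f_j$, and completes the proof of Theorem~\ref{thm:blocks}.\qed

\section{Counting Polymorphisms: Proofs of Theorem~\ref{thm:gap} and Theorem~\ref{thm:main}}\label{sec:counting}

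\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose first that every element has at most $k$ blocks. By Lemma~\ref{lem:period}, the value $f(x)$ depends only on $(w(x^{-1}(a)))_{a\in A}\in S^A$. So $f\in\M(n)$ is determined by its list of blocks and a map $S^A\to B$. This gives $|\M(n)|\leq k^n|B|^{s^{|A|}}$.

Now suppose that the number of blocks is unbounded. Given $k$, choose $f\in\M(n)$ with at least $k$ blocks and with $n$ as small as possible. Then $n\geq k$, so it suffices to prove the lower bound for this $n$. Let $\Gamma$ be the group of permutations of $[n]$ that fix $f$.

\begin{description}
\item[Claim 1: every block of $f$ has at most $|A|+1$ elements.]
Suppose that a block $C$ is larger. Let $g$ be the minor of $f$ that identifies two coordinates $u,v\in C$. Let $i,j\notin\{u,v\}$ lie in different blocks of $f$, and choose $x$ with $f(x)\neq f(x\circ(i\,j))$. The set $C\setminus\{i,j\}$ contains $u,v$ and has more than $|A|$ elements, so $x$ takes some value twice on it. Permutations of this set fix $f$ and commute with $(i\,j)$. We may thus assume that $x_u=x_v$, and then $x$ shows that $i$ and $j$ are not twins in $g$. Every block of $f$ has a coordinate outside $\{u,v\}$. So $g$ has at least $k$ blocks, contrary to the minimality of $n$.

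\item[Claim 2: some set $Y$ of at least $n/(|A|+1)$ coordinates supports no $3$-cycle of $\Gamma$.]
Join two coordinates if some $3$-cycle in $\Gamma$ moves both, and let $D$ be a connected component of the resulting graph. A family of $3$-cycles with connected supports generates the alternating group, so $\Gamma$ contains all even permutations of $D$. Suppose that $|D|>|A|+1$. For each $x\in A^n$ there is a transposition $\tau'$ of $D$ with $x\circ\tau'=x$. For any transposition $\tau$ of $D$ we then have $f(x\circ\tau)=f(x\circ\tau'\circ\tau)=f(x)$. So $D$ lies within a block, contradicting Claim~1. Hence every component has at most $|A|+1$ elements, and we let $Y$ consist of one coordinate from each.

\item[Claim 3: some set $\Delta\subseteq Y$ with $|\Delta|\geq|Y|/2$ supports no non-identity element of $\Gamma$.]
This is Bochert's argument~\cite{Boc89}. Take a largest $\Delta\subseteq Y$ that supports no such element, and suppose that $|\Delta|<|Y|/2$. Then $Y\setminus\Delta$ supports some $\alpha\in\Gamma$ that moves a point $y$. Likewise $\Delta\cup\{y\}$ supports a non-identity $\beta\in\Gamma$, which must move $y$. The supports of $\alpha$ and $\beta$ meet exactly in $y$. So their commutator is a $3$-cycle supported in $Y$, contradicting Claim~2.
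\end{description}
By Claim~3, the minors of $f$ given by the permutations of $\Delta$ are pairwise distinct. Therefore $|\M(n)|\geq|\Delta|!\geq\lceil n/(2|A|+2)\rceil!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\lceil n/(2|A|+2)\rceil!=n^{\Omega(n)}$. By Theorem~\ref{thm:gap}, the polymorphisms of a template with few polymorphisms have boundedly many blocks. Now apply Theorem~\ref{thm:blocks} with $\M=\pol(\A,\B)$.
\end{proof}

\section{Equations over Algebras: Proofs of Theorem~\ref{thm:equations} and Corollary~\ref{cor:inverse}}\label{sec:equations}

For a homomorphism $\psi:\aA\to\aB$, let $\aB_\psi$ be the expansion of $\aB$ to the signature of $\aA^*$ that interprets the constant $a$ as $\psi(a)$. A polymorphism $f$ with $f(a,\dots,a)=\psi(a)$ for all $a$ is a homomorphism $(\aA^*)^n\to\aB_\psi$.

\begin{lemma}\label{lem:few}
Under hypothesis (a) or (b) of Theorem~\ref{thm:equations}, the template $(\A,\B)$ has $2^{O(n)}$ polymorphisms of arity $n$.
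\end{lemma}

\begin{proof}
In case~(b), $\aA^n$ is generated by the constant tuples and the tuples with one entry different from $e$. There are at most $(n+1)|A|$ of these.

In case~(a), let $t$ be an idempotent cyclic term of $\aA^*$, of arity $q\geq2$. Each polymorphism is a homomorphism from $(\aA^*)^n$ onto a subalgebra $\aD$ of some $\aB_\psi$. There are finitely many such $\aD$, and $t$ is idempotent and cyclic on each of them.

Let $\alpha$ be a strongly abelian congruence of a subalgebra of $\aD$, and let $(a,b)\in\alpha$. From $t(a,b,b,\dots,b)=t(b,a,b,\dots,b)$ we get $t(a,z)=t(b,z)$ for all $z\in\{a,b\}^{q-1}$. By cyclicity $t$ is constant on $\{a,b\}^q$, and so $a=b$ by idempotence. Theorem~\ref{thm:bm} now bounds the number of homomorphisms to $\aD$ by a polynomial in $|A|^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
By Lemma~\ref{lem:few}, Theorem~\ref{thm:main} applies. It remains to show that a witness gives condition~(3), and that condition~(2) gives a witness of the stated form.

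Let $(\psi,t)$ be a witness and let $D=\im(\psi)$. Let $\bC$ be the structure on $D$ given by the graphs of the basic operations and the closures of the sets $\psi(R^{\A})$ under $t$. Then $\A\to\bC\to\B$, and $t$ is a polymorphism of $\bC$. Applying Theorem~\ref{thm:cyclic} to the algebra $(D;t)$ gives cyclic polymorphisms of $\bC$ of all large prime arities. So~(3) holds.

Conversely, let $\gamma:\F_p(\A)\to\B$ be a homomorphism. Call $n\geq1$ \emph{admissible} if $n\equiv1\pmod p$. For admissible $n$ and $x\in A^n$, let $[x]\in F_p(A)$ record the set of entries of $x$ and their multiplicities modulo $p$. Put $f_n(x)=\gamma([x])$. This is a symmetric polymorphism, by~\eqref{eq:combination} with all coefficients $1$.

Let $\psi=f_1$. Each $f_n$ satisfies $f_n(a,\dots,a)=\psi(a)$. So for every term $t$ of $\aA^*$, with interpretations $t^A$ in $\aA^*$ and $t^B$ in $\aB_\psi$, we have
\begin{equation}\label{eq:hom}
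f_n(t^A(x^1,\dots,x^m))=t^B(f_n(x^1),\dots,f_n(x^m))\qquad(x^1,\dots,x^m\in A^n).
\end{equation}
By Dirichlet's theorem there is an admissible prime $q>|A|$. We claim that there is a $q$-ary term $t$ of $\aA^*$ such that, for all admissible $n$ and all $x^1,\dots,x^q\in A^n$,
\begin{equation}\label{eq:concat}
f_{qn}(x^1,\dots,x^q)=t^B(f_n(x^1),\dots,f_n(x^q)).
\end{equation}
Both cases are versions of the Eckmann--Hilton argument.

\emph{Case (a).} Let $t$ be an idempotent cyclic term of arity $q$, taken without constants if $\aA$ is Taylor. Let $z^l=(x^l,x^{l+1},\dots,x^{l-1})\in A^{qn}$, with indices modulo $q$, and let $y=t^A(x^1,\dots,x^q)$. By cyclicity, $t^A(z^1,\dots,z^q)=(y,\dots,y)$. By symmetry, $f_{qn}$ takes the same value on all the $z^l$. Using idempotence and then~\eqref{eq:hom},
\[
f_{qn}(z^1)=f_{qn}(t^A(z^1,\dots,z^1))=t^B(f_{qn}(z^1),\dots,f_{qn}(z^q))=f_{qn}(y,\dots,y).
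\]
Since $q\equiv1\pmod p$, the last value is $f_n(y)$. One more use of~\eqref{eq:hom} gives~\eqref{eq:concat}.

\emph{Case (b).} Let $t_n$ be the left-bracketed product of $n$ variables, and let $t=t_q$. A \emph{padding} of a tuple appends copies of $e$, whose number is a positive multiple of $p$. We first show that padding $x\in A^n$ does not change $\gamma([x])$.

Let $\beta(a)=\gamma([a,e,\dots,e])$, with $p$ copies of $e$. For admissible $m>1$, the map $f_m$ takes the value $\beta(a)$ on every tuple with $a$ in one position and $e$ in the others. If $n>1$, then $x$ and each of its paddings are products of $n$ such tuples, one for each entry $x_i$. By~\eqref{eq:hom}, they all have the value $t_n^B(\beta(x_1),\dots,\beta(x_n))$. The case $n=1$ follows on replacing the single entry by $q$ copies of it, which changes neither $[x]$ nor the record of a padding of $x$.

Now $(x^1,\dots,x^q)$ is the product of the $q$ tuples $(e,\dots,e,x^l,e,\dots,e)$. The $l$-th of these is a permuted padding of $x^l$, so $f_{qn}$ takes the value $f_n(x^l)$ on it. Again~\eqref{eq:hom} gives~\eqref{eq:concat}.

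\emph{The witness.} The set $D=\im(\psi)$ is closed under $t^B$, and the restriction of $t^B$ to $D$ is induced by $t^A$. For $n=1$, equation~\eqref{eq:concat} reads
\[
f_q(a_1,\dots,a_q)=t^B(\psi(a_1),\dots,\psi(a_q)).
\]
So $t^B$ is symmetric and idempotent on $D$. It is also a homomorphism $D^q\to D$, because its composite with the surjective homomorphism $\aA^q\to D^q$ is the homomorphism $f_q$. Hence it is a mean.

Let $t^{[m]}$ be the composition of $t^B$ along the complete $q$-ary tree of depth $m$. Induction using~\eqref{eq:concat} gives $t^{[m]}(\psi(a_1),\dots,\psi(a_{q^m}))=f_{q^m}(a_1,\dots,a_{q^m})$. By idempotence, every tuple in the closure of $\psi(R^{\A})$ is obtained by applying some $t^{[m]}$ to tuples of $\psi(R^{\A})$. As $f_{q^m}$ is a polymorphism, this tuple lies in $R^{\B}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
Adding inversion as a basic operation does not change the polymorphisms. By Theorems~\ref{thm:reduction} and~\ref{thm:blpaip} we may therefore add it. The term $m(x,y,z)=xy^{-1}z$ is idempotent. Since idempotents commute, it satisfies the familiar identities of generalised heaps,
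\[
m(x,x,m(y,y,z))=m(y,y,m(x,x,z)),\qquad m(m(z,x,x),y,y)=m(m(z,y,y),x,x).
\]
The first identity fails for the first two projections, and the second fails for the third. So $S_1$ is Taylor and Theorem~\ref{thm:equations} applies. The additional relations are singletons, so a witness is just an extension $\psi$ of $\varphi$ with a mean on the inverse semigroup $D=\im(\psi)$.

If $D$ is commutative, then it is a union of groups, and $x_1\cdots x_q$ is a mean for a suitable $q\geq2$.

Conversely, suppose that there is a witness. We may assume that its mean $t$ is a term operation and that $|D|>1$. By symmetry and idempotence, every variable occurs in $t$. So on idempotents $t$ computes the product of its arguments. Let $x\in D$, and put $d=xx^{-1}$, $d'=x^{-1}x$, and $u=t(x,d,\dots,d)$. As $t$ is a homomorphism,
\[
uu^{-1}=t(d,d,\dots,d)=d,\qquad u^{-1}u=t(d',d,\dots,d)=dd'.
\]
The map $c\mapsto u^{-1}cu$ injects the idempotents below $d$ into the idempotents below $dd'$. Since $dd'\leq d$ and $D$ is finite, $dd'=d$. The same argument for $x^{-1}$ gives $dd'=d'$. Thus $xx^{-1}=x^{-1}x$ for all $x$, so $D$ is a union of groups with central idempotents.

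Let $x,y$ lie in a subgroup with identity $d$, and let $q$ be the arity of $t$. By symmetry,
\[
x=t(x,\dots,x)=t(x,d,\dots,d)^q=t(x^q,d,d,\dots,d),
\]
and likewise $y=t(d,y^q,d,\dots,d)$. These two arguments of $t$ commute in $D^q$, so $xy=yx$. For arbitrary $x,y\in D$, put $d=xx^{-1}yy^{-1}$. Then $xd$ and $yd$ lie in the maximal subgroup with identity $d$, and $xy=(xd)(yd)=(yd)(xd)=yx$.
\end{proof}

\section{Infinite Promises: Proof of Theorem~\ref{thm:infinite}}\label{sec:infinite}

We pass to a finite quotient of $\aA$. A reduction serving the same purpose appears in~\cite{LMZ25}.

There are finitely many homomorphisms $\aA\to\aB$, so the intersection $\kappa$ of their kernels is a congruence of finite index. Let $h:\aA\to\aA'=\aA/\kappa$ be the quotient map. Let $\A'$ be the structure on $A'$ with $R^{\A'}=h(R^{\A})$ for every $R$. Then $(\A',\B)$ is an equation template over $(\aA',\aB)$ that satisfies the hypotheses of Theorem~\ref{thm:equations}. It has a witness if and only if $(\A,\B)$ does. Since $\A\to\A'$, the tractable case follows. For hardness we reduce $\pcsp(\A',\B)$ to $\pcsp(\A,\B)$.

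First, every polymorphism $f$ of $(\A,\B)$ factors through $h$. To see this, fix all arguments of $f$ except one. In case~(a$'$) the resulting unary map is a homomorphism $\aA\to\aB$. In case~(b$'$) it has the form $x\mapsto b\cdot f(e,\dots,e,x,e,\dots,e)$ with $b\in B$, and the second factor is a homomorphism. In both cases the map is constant on the classes of $\kappa$.

Choose $\iota:A'\to A$ with $h\circ\iota=\id$, and write $f\iota$ for the map $(a_i)_i\mapsto f((\iota(a_i))_i)$. Every tuple of $R^{\A'}$ lifts to a tuple of $R^{\A}$. So by the previous paragraph, $f\iota\in\pol(\A',\B)$ whenever $f\in\pol(\A,\B)$.

Let $n\geq1$ bound the number of tuples in each relation of $\A'$. For a finite set $Z$ with $\iota(A')\subseteq Z\subseteq A$, let $\A_Z$ be the substructure of $\A$ induced on $Z$. Let $\mathcal X_Z$ be the set of maps $f:A^n\to B$ that restrict to a polymorphism of $(\A_Z,\B)$ and have $f\iota\notin\pol(\A',\B)$. These sets are closed in the compact space $B^{A^n}$, they shrink as $Z$ grows, and their intersection is empty. Hence some $\mathcal X_Z$ is empty.

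A map on a power of $A'$ is a polymorphism as soon as all its $n$-ary minors are, because a matrix with columns in $R^{\A'}$ has at most $n$ distinct columns. So $f\mapsto f\iota$ is a minion homomorphism $\pol(\A_Z,\B)\to\pol(\A',\B)$. By Theorem~\ref{thm:reduction}, $\pcsp(\A',\B)$ reduces to $\pcsp(\A_Z,\B)$. Since $\A_Z\to\A$, the latter problem reduces to $\pcsp(\A,\B)$ by the identity map.\qed

\appendix

\section{A Template with Quadratic-Exponential Growth}\label{app:dihedral}

Zhuk~\cite{Zhu25} used the dihedral group $G$ of order $8$ to defeat an algorithm stronger than \BA. We give a short argument for \BA{} that also counts the polymorphisms.

The operation $xy^{-1}z$ is a Mal'cev operation on $G$. By~\cite{AMM14}, the term operations of the algebra $(G;xy^{-1}z)$ are exactly the polymorphisms of some structure $\A$ with a single relation. The problem $\csp(\A)$ is solvable in polynomial time~\cite{BD06}, and $\A$ has cyclic polymorphisms of all prime arities greater than $8$ by Theorem~\ref{thm:cyclic}.

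The group $G$ has exponent $4$, and its commutators are central of order at most $2$. So every polymorphism has the form
\[
x_1^{a_1}\cdots x_n^{a_n}\prod_{i<j}[x_i,x_j]^{c_{ij}},\qquad a_i\in\ZZ_4,\quad c_{ij}\in\ZZ_2,
\]
and there are $2^{O(n^2)}$ of them. By idempotence some $a_i$ is odd. Suppose that $i$ has a twin $j\neq i$. Setting all other variables to the identity gives a symmetric operation $x^ay^b[x,y]^c$ in which $a$ or $b$ is odd. Setting also $y$ to the identity shows that $a=b$ in $\ZZ_4$. Since $[x,y]=[y,x]$, symmetry gives $x^ay^a=y^ax^a$ for all $x,y$. But $x\mapsto x^a$ is a bijection, so $G$ would be commutative. Hence every polymorphism has width $1$, and by Theorem~\ref{thm:blpaip} \BA{} does not solve $\csp(\A)$.

\end{document}
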